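\documentclass{llncs}

\usepackage{amssymb}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\tp}{top}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{(\roman{enumi})}

\begin{document}

\title{AT-free Graphs are Polynomially $\chi$-Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
An independent set is asteroidal if deleting the closed neighbourhood of any one of its vertices leaves the others in a single component, and a graph is AT-free if it has no such set of size three. By a theorem of Kierstead and Penrice, the chromatic number $\chi$ of a graph without large asteroidal sets is bounded by a function of its clique number $\omega$. We show that this function can be taken to be a polynomial. Every AT-free graph satisfies $\chi\le\omega^{10}$, and for $k\ge 64$ every graph whose asteroidal sets have size at most $k$ satisfies $\chi\le\omega^{k+1+1/k}$, where no exponent below $k$ is possible. The proof orders the graph by repeatedly choosing a smallest convex hull, a rule that Beisegel used to construct AT-free BFS orders. As a consequence, graphs of bounded asteroidal number have the Erd\H{o}s--Hajnal property.
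\end{abstract}

\section{Introduction}

Asteroidal triples go back to the characterisation of interval graphs by Lekkerkerker and Boland~\cite{LB}. The graphs without them, called \emph{AT-free graphs}, retain much of the linear structure of interval and cocomparability graphs~\cite{COS}, and they form the first interesting level in the hierarchy of graphs of bounded \emph{asteroidal number}~\cite{KKM}. This structure has led to polynomial time algorithms for the independent set problem~\cite{BKKM} and for colouring with a fixed number of colours~\cite{KM}.

Interval and cocomparability graphs are perfect, so their chromatic number $\chi$ equals their clique number $\omega$. AT-free graphs can be far from perfect. They include all complements of triangle-free graphs, and by Kim's bound on Ramsey numbers~\cite{Kim} some of these need $\Omega(\omega^2/\log\omega)$ colours. On the other hand, a graph of asteroidal number at most $k$ has no induced copy of the star $K_{1,k+1}$ with each edge subdivided once. This is a tree of radius two, so a theorem of Kierstead and Penrice~\cite{KP} shows that the class is \emph{$\chi$-bounded} in the sense of Gy\'arf\'as~\cite{Gy}: $\chi$ is at most some function of $\omega$.

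The function obtained in this way is very large, and there are $\chi$-bounded classes that admit no polynomial bound~\cite{BDW}. The polynomial version of the Gy\'arf\'as--Sumner conjecture (see~\cite{NgP5}) asserts that excluding an induced forest always gives such a bound. This has been confirmed, for example, for double stars~\cite{SSS}, for $t$-brooms~\cite{LSWY} and recently for the five-vertex path~\cite{NgP5}. However, all of these trees are themselves AT-free, so these results do not apply to our classes. The smallest tree with an asteroidal triple is the subdivided claw on seven vertices. To the best of our knowledge, the following consequence of the conjecture was open even for AT-free graphs.

\begin{problem}\label{prob}
Is there, for every $k$, a constant $c$ such that $\chi(G)\le\omega(G)^c$ for all graphs $G$ of asteroidal number at most $k$?
\end{problem}

We will answer this question affirmatively, with $c=10$ for AT-free graphs and $c=k+1+1/k$ for $k\ge 64$. A recent theorem of Brada\v{c}~\cite{Br} on Ramsey numbers implies that $c\ge k$ is necessary. For large $k$ the best exponent is therefore determined up to an additive term of $1+1/k$. It also follows that these classes have the Erd\H{o}s--Hajnal property~\cite{EH}. As they contain all paths, this is not covered by the recent proofs of that property for graphs excluding a path~\cite{HZZ,NgEH}.

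We phrase our first construction using an idea of Beisegel~\cite{Be}. He showed that a breadth first search yields an AT-free order if it always picks the vertex giving the smallest convex hull, the reason being the anti-exchange property of the underlying convex geometry. We apply this rule, starting from a maximum clique, to a convexity that is available in every graph. It satisfies only a weak form of anti-exchange, and so the rule produces a sequence of \emph{layers} instead of single vertices. The layers carry a partial order whose width is bounded by a Ramsey number, and this gives a good colouring as long as no layer contains a clique of nearly maximum size. A second greedy construction, which arranges such cliques in a tree, reduces the general case to this one.

Several other ingredients have precedents. Comparing vertices by the components of their non-neighbourhoods is the basis of the LexComp order of Corneil and Stacho~\cite{CS}, and these components are also central to~\cite{BKKM}. Classifying vertices by their non-neighbours in a maximum clique is due to Wagon~\cite{Wa}. Our induction, which groups the pieces of a decomposition by their clique number, follows the treatment of substitution by Chudnovsky, Penev, Scott and Trotignon~\cite{CPST}. Partitions in which each part is a module with respect to the earlier ones were used to colour graphs of bounded twin-width in~\cite{PS,BT}.

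\section{Preliminaries}

All graphs $G=(V,E)$ are finite and simple, but not necessarily connected. For $A\subseteq V$ let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]:=A\cup N(A)$. The vertices of $N(A)$ are said to \emph{touch} $A$. We write $\chi(A)$ and $\omega(A)$ for the chromatic and clique number of $G[A]$, call $A$ \emph{connected} if $G[A]$ is, and identify components with their vertex sets. Cliques are non-empty. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We use this notation for single vertices as well.

An independent set $A$ is \emph{asteroidal} if for every $a\in A$ the set $A-a$ is contained in one component of $G-N[a]$. The \emph{asteroidal number} $\an(G)$ is the largest size of such a set, and $G$ is \emph{AT-free} if $\an(G)\le 2$. Passing to an induced subgraph does not increase the asteroidal number.

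We will need two simple observations on components.

\begin{lemma}\label{nest}
Let $C$ be a component of $G-N[A]$ and let $B$ be a connected set with $B\cap N[A]=\emptyset$ and $B\not\subseteq C$. Then $C$ is contained in a component of $G-N[B]$.
\end{lemma}
\begin{proof}
The set $B$ lies in a component of $G-N[A]$ other than $C$. Hence the connected set $C$ is disjoint from $N[B]$.
\qed
\end{proof}

\begin{lemma}\label{ast}
Let $Q_1,\ldots,Q_r$ be pairwise anticomplete cliques and let $a_i\in Q_i$. Suppose that for each $i$ there is a connected set $B_i$, disjoint from $N[a_i]$, such that $N[B_i]$ meets $Q_j$ for all $j\ne i$. Then $r\le\an(G)$.
\end{lemma}
\begin{proof}
The set $B_i\cup\bigcup_{j\ne i}Q_j$ is connected and disjoint from $N[a_i]$. Therefore $\{a_1,\ldots,a_r\}$ is asteroidal.
\qed
\end{proof}

Besides the fact that interval graphs are perfect, the upper bounds use only two classical results. By Dilworth's theorem~\cite{Di}, a finite partially ordered set without an antichain of size $m+1$ can be partitioned into at most $m$ chains. By the theorem of Erd\H{o}s and Szekeres~\cite{ES}, a graph with no independent set of size $k+1$ and no clique of size $r+1$ has fewer than $\binom{k+r}{k}$ vertices.

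\section{Convex Hulls and Layers}\label{sec:layers}

\begin{definition}
A set $A\subseteq V$ is \emph{convex} if for every $v\notin A$ the vertices of $A\setminus N(v)$ all lie in the same component of $G-N[v]$. The \emph{convex hull} $\conv(A)$ is the smallest convex set containing $A$.
\end{definition}

The hull exists, as $V$ is convex and intersections of convex sets are convex. Every clique is convex. In an AT-free graph each convex set is also convex in the domination convexity used in~\cite{Be}. The latter is a convex geometry, that is, distinct vertices $x,y$ outside a convex set $A$ never satisfy both $x\in\conv(A+y)$ and $y\in\conv(A+x)$. Our convexity does not have this anti-exchange property, as three isolated vertices show. However, we will see that two vertices which can be exchanged have the same neighbours in $A$.

For the rest of this section fix a maximum clique $K$ of $G$. For $v\notin K$ the set $K\setminus N(v)$ is non-empty, and we denote by $C(v)$ the component of $G-N[v]$ that contains it. If $A\supseteq K$ is convex and $v\notin A$, then $A\setminus N(v)\subseteq C(v)$. Furthermore, as $C(z)$ meets $K$, Lemma~\ref{nest} shows that any two distinct non-adjacent vertices $y,z\notin K$ satisfy
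\begin{equation}\label{eq:nest}
y\notin C(z)\quad\Rightarrow\quad C(z)\subseteq C(y).
\end{equation}

\begin{lemma}[Weak Anti-Exchange]\label{exchange}
Let $A\supseteq K$ be convex and let $v\notin A$. Then $C(x)\subseteq C(v)$ for every $x\in\conv(A+v)\setminus A$.
\end{lemma}
\begin{proof}
It suffices to show that $B:=A\cup\{x\notin A : C(x)\subseteq C(v)\}$ is convex. Let $z\notin B$ and $y\in B\setminus N(z)$. We claim that $y\in C(z)$. For $y\in A$ this holds because $A$ is convex. If $y\notin A$ and $y\notin C(z)$, then \eqref{eq:nest} gives $C(z)\subseteq C(y)\subseteq C(v)$, which contradicts $z\notin B$.
\qed
\end{proof}

Algorithm~\ref{alg} applies the rule of the smallest hull to this convexity. We call the sets $X_i$ that it outputs the \emph{layers} of $G$.

\begin{algorithm}
\KwIn{A graph $G=(V,E)$ and a maximum clique $K$}
\KwOut{A partition $X_1,\ldots,X_m$ of $V\setminus K$}
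\Begin{
$A_0\leftarrow K$; $i\leftarrow 0$\;
\While{$A_i\ne V$}{
choose $v\notin A_i$ such that $|\conv(A_i+v)|$ is minimum\;
$A_{i+1}\leftarrow\conv(A_i+v)$\;
$X_{i+1}\leftarrow A_{i+1}\setminus A_i$\;
$i\leftarrow i+1$\;
}
}
\caption{Layers}
\label{alg}
\end{algorithm}

\begin{lemma}\label{layers}
All vertices $x$ of a layer $X_i$ have the same component $C(x)=:C_i$. Moreover,
\begin{enumerate}
\item $X_i$ is anticomplete to $C_i$ and complete to $N(C_i)$, and
\item $X_i$ is complete to $A_{i-1}\setminus C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in X_i$ we have $\conv(A_{i-1}+x)\subseteq A_i$, and equality holds as $|A_i|$ was chosen to be minimum. Thus, Lemma~\ref{exchange} gives $C(y)\subseteq C(x)$ for all $x,y\in X_i$, and the first claim follows by symmetry. For every $x\in X_i$ the set $C_i$ is a component of $G-N[x]$, which implies~(i), and it contains $A_{i-1}\setminus N(x)$, which implies~(ii).
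\qed
\end{proof}

We define a partial order on the layers by setting $X_i\sqsubseteq X_j$ if $i\le j$ and $C_i\subseteq C_j$. From now on, chains of layers refer to this order.

\begin{theorem}\label{width}
Let $\an(G)\le k$ and $\omega(G)\le w$, and let $r\ge1$ be an integer. Then any family of layers, each with clique number greater than $w/(r+1)$, can be partitioned into fewer than $\binom{k+r}{k}$ chains.
\end{theorem}
\begin{proof}
Let $X_i$ and $X_j$, with $i<j$, be incomparable and not complete to each other. By Lemma~\ref{layers}(ii) some $x\in X_i$ lies in $C_j$, and so $x$ is anticomplete to $X_j$. If some $y\in X_j$ were not in $C_i=C(x)$, then \eqref{eq:nest} would give $C_i\subseteq C_j$, a contradiction. Hence $X_j\subseteq C_i$. In particular the two layers are anticomplete, and Lemma~\ref{layers}(ii) yields $X_i\subseteq C_j$.

Now consider an antichain in the given family. It does not contain $r+1$ pairwise complete layers, as $\omega(G)\le w$. Nor does it contain $k+1$ layers no two of which are complete, since by the above one vertex from each would form an asteroidal set. By the theorem of Erd\H{o}s and Szekeres it has fewer than $\binom{k+r}{k}$ members, and Dilworth's theorem completes the proof.
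\qed
\end{proof}

\section{Colouring Graphs with Few Heavy Cliques}\label{sec:few}

The main theorem will be proved by induction on the clique number. In this section we fix integers $k,w\ge 2$ and reals $c>k+1$ and $0<\sigma<1/3$, we put $\tau:=1-\sigma$, and we assume the induction hypothesis:
\begin{equation}\label{eq:ih}
\chi(H)\le\omega(H)^c\quad\text{for every graph $H$ with $\an(H)\le k$ and $\omega(H)<w$.}
\end{equation}
Throughout the section, $G$ is a graph with $\an(G)\le k$ and $\omega(G)\le w$, and its layers are taken with respect to an arbitrary maximum clique $K$.

A clique is \emph{heavy} if it has more than $\tau w$ vertices. Note that a set which is complete to a heavy clique has clique number less than $\sigma w$. Let $b_0:=\tau w$ and $b_j:=2^{-j}w$ for $j\ge 1$. A number $\ell\in(0,\tau w]$ has \emph{scale} $j$ if $2^{-j-1}w<\ell\le b_j$.

A chain of layers behaves much like an interval graph. Some care is needed, because a later layer may be adjacent to only a small part of an earlier one.

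\begin{lemma}\label{chain}
Let $Y_1\sqsubseteq\cdots\sqsubseteq Y_n$ be distinct layers whose clique numbers have scale~$i$. Then
\[
\chi(Y_1\cup\cdots\cup Y_n)\le\sum_{j\ge i}(2^{j+1}-1)\,b_j^c .
\]
\end{lemma}
\begin{proof}
For $x\in Y_p$ let $e(x)$ be the largest $q>p$ such that $x$ has a neighbour in $Y_q$, and let $e(x):=p$ if there is none. If $p<q\le e(x)$, then $x$ is not in the component belonging to the layer $Y_{e(x)}$, and hence not in the one belonging to $Y_q$. By Lemma~\ref{layers}(ii), $x$ is complete to $Y_q$.

Let $Y_p^q:=\{x\in Y_p : e(x)\ge q\}$. These sets decrease as $q$ grows. For $x\in Y_p$ put $\ell(x):=\omega(Y_p^{e(x)})$, which is a number of scale at least $i$. We fix $j\ge i$ and show that the vertices for which $\ell(x)$ has scale $j$ can be coloured with at most $(2^{j+1}-1)b_j^c$ colours.

Let $Z_p$ be the set of these vertices in $Y_p$. If $Z_p\ne\emptyset$, let $q^-$ and $q^+$ be the smallest and the largest value of $e$ on $Z_p$, and let $I_p:=[p,q^+]$. As $Z_p\subseteq Y_p^{q^-}$, we have $\omega(Z_p)\le b_j$, and so $\chi(Z_p)\le b_j^c$ by \eqref{eq:ih}. For every integer $q\in I_p$ we have $\omega(Y_p^q)\ge\omega(Y_p^{q^+})>2^{-j-1}w$. For fixed $q$ the sets $Y_p^q$ with $p\le q$ are pairwise complete, and thus $q$ lies in at most $2^{j+1}-1$ of the intervals. Consequently, the intervals can be partitioned into $2^{j+1}-1$ classes of pairwise disjoint intervals. Sets $Z_p$ with disjoint intervals are anticomplete, so each class needs at most $b_j^c$ colours.
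\qed
\end{proof}

To sum these bounds over all chains, we define
\[
\eta:=\frac{2^{2-k}\binom{k+3}{3}}{2^{c-k-1}-1}\qquad\text{and}\qquad \Lambda:=w+(k\tau^c+\eta)\,w^c .
\]

\begin{lemma}\label{light}
If no layer of $G$ contains a heavy clique, then $\chi(G)\le\Lambda$.
\end{lemma}
\begin{proof}
By Theorem~\ref{width} with $r=2^{i+1}-1$, the layers whose clique number has scale $i$ can be partitioned into fewer than
\[
M_i:=\binom{k+2^{i+1}-1}{k}=\prod_{h=1}^{k}\frac{2^{i+1}+h-1}{h}
\]
chains. For $i=0$ this means at most $k$ chains. Using separate colours for $K$ and for each chain, we obtain from Lemma~\ref{chain}
\[
\chi(G)\le w+k(\tau w)^c+w^c\sum_{j\ge1}2^{j+1}\,2^{-jc}\sum_{i\le j}M_i .
\]
Comparing the products factor by factor shows that $M_{i+1}\ge 2M_i$, and that $M_j\le 2^{(j-1)k}M_1$ for $j\ge1$. Hence $\sum_{i\le j}M_i\le 2\cdot2^{(j-1)k}\binom{k+3}{3}$, and the sum over $j$ is at most
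\[
2^{2-k}\binom{k+3}{3}\sum_{j\ge1}2^{-j(c-k-1)}=\eta ,
\]
as required.
\qed
\end{proof}

If a layer does contain a heavy clique, then the choice of $K$ provides a second one, together with a separator of small clique number between the two.

\begin{lemma}\label{few}
Let $p\ge 1$. If $G$ does not contain $p+1$ pairwise anticomplete heavy cliques, then $\chi(G)\le\Lambda+(p-1)(\sigma w)^c$.
\end{lemma}
\begin{proof}
We use induction on $p$. By Lemma~\ref{light} we can assume that some layer $X_i$ contains a heavy clique $Q$. By Lemma~\ref{layers}(ii) the set $(K\setminus C_i)\cup Q$ is a clique, and as $K$ is maximum, $|K\cap C_i|\ge|Q|$. So $Q':=K\cap C_i$ is a heavy clique anticomplete to $Q$, and in particular $p\ge2$.

The set $S:=N(C_i)$ is complete to $Q$, which gives $\chi(S)\le(\sigma w)^c$ by \eqref{eq:ih}. One component of $G-S$ is $C_i$, which is anticomplete to $Q$, and all others are anticomplete to $Q'$. Therefore no component contains $p$ pairwise anticomplete heavy cliques, and by induction $\chi(G-S)\le\Lambda+(p-2)(\sigma w)^c$.
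\qed
\end{proof}

\section{Colouring Graphs of Bounded Asteroidal Number}\label{sec:main}

In general a graph has arbitrarily many pairwise anticomplete heavy cliques, and we need to understand how they are arranged. In the next three lemmas, $G$ is a graph with $\an(G)\le k$, where $k\ge 2$, and $\mathcal Q$ is any non-empty family of pairwise anticomplete cliques of $G$. A vertex that touches a member of $\mathcal Q$ does not belong to any member.

We first build a tree on $\mathcal Q$. As in Section~\ref{sec:layers}, we proceed outwards from a root and always choose the objects that leave the smallest component on the side of the root.

\begin{lemma}\label{tree}
There is a rooted tree on $\mathcal Q$ with the following properties. If $Q$ is a child of $P$ and $D(Q)$ is the component of $G-N[P]$ containing $Q$, then
\begin{enumerate}
\item $D(Q)$ contains all descendants of $Q$,
\item every member of $\mathcal Q$ in $D(Q)$ is a proper descendant of $P$, and
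\item $D(Q)$ contains at most $k-1$ children of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in\mathcal Q$, let $D$ be a component of $G-N[P]$ and let $\mathcal Q_D$ be the set of members of $\mathcal Q$ contained in $D$. We show by induction on $|D|$ that there is a tree on $\mathcal Q_D+P$, rooted at $P$, that satisfies (i)--(iii). The lemma follows by choosing any root $P$ and joining these trees over all components $D$.

For $Q\in\mathcal Q_D$ let $F(Q)$ be the component of $G-N[Q]$ containing $P$. Form $\mathcal J\subseteq\mathcal Q_D$ by choosing, for each inclusion-minimal set among the $F(Q)$, exactly one clique that gives rise to it. Distinct $Q,Q'\in\mathcal J$ satisfy $Q'\subseteq F(Q)$, as otherwise Lemma~\ref{nest} would give $F(Q)\subseteq F(Q')$. We apply Lemma~\ref{ast} to $\mathcal J+P$, using the connected set $F(Q)$ for $Q\in\mathcal J$ and the set $D$ for $P$, and obtain $|\mathcal J|\le k-1$.

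Let $\mathcal D$ consist of all sets $D'$ that contain a member of $\mathcal Q_D$ and are, for some $Q\in\mathcal J$, a component of $G-N[Q]$ other than $F(Q)$. Such a set is anticomplete to $Q$ and to $F(Q)$, and thus to $P$ and to all members of $\mathcal J$. Being connected, it is a proper subset of $D$. For the same reason, if two sets in $\mathcal D$ intersect, then each contains the other. Finally, for every $Q'\in\mathcal Q_D\setminus\mathcal J$ there is a $Q\in\mathcal J$ with $F(Q)\subseteq F(Q')$. Then $Q'$ is disjoint from $F(Q)$, and so it lies in a member of $\mathcal D$. Hence the families $\mathcal Q_{D'}$ with $D'\in\mathcal D$ partition $\mathcal Q_D\setminus\mathcal J$.

Make the members of $\mathcal J$ the children of $P$. For each $D'\in\mathcal D$ pick one $Q\in\mathcal J$ as in the definition of $\mathcal D$, and attach at $Q$ the tree that the induction gives for $Q$ and $D'$. Properties (i)--(iii) hold for the children of $P$ by construction, and for all other cliques by induction.
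\qed
\end{proof}

Fix such a tree. By (iii) we can assign labels $\lambda(Q)\in\{1,\ldots,k-1\}$ such that distinct children of a clique $P$ that lie in the same component of $G-N[P]$ have distinct labels. For a vertex $v$ that touches some member of $\mathcal Q$, let $\tp(v)$ be a member of smallest depth that it touches, let $d(v)$ be this depth, and let $\lambda(v):=\lambda(\tp(v))$.

\begin{lemma}\label{edge}
Let $u$ and $v$ be adjacent vertices, each touching a member of $\mathcal Q$, with $d(u)\le d(v)$.
\begin{enumerate}
\item If $d(u)=d(v)$ and $\lambda(u)=\lambda(v)$, then $\tp(u)=\tp(v)$.
\item Let $\mathcal A$ consist of $\tp(v)$ and its ancestors of depth at least $d(u)$. Then $u$ is complete to all but at most $k$ members of $\mathcal A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a proper ancestor of $\tp(v)$ and let $Q$ be its child on the way to $\tp(v)$. By the choice of $\tp(v)$, the vertex $v$ does not touch $P$. Suppose that $u$ does not touch $P$ either. Then the connected set $\tp(u)\cup\{u,v\}\cup\tp(v)$ is disjoint from $N[P]$. By Lemma~\ref{tree}(i) it lies in $D(Q)$, and by Lemma~\ref{tree}(ii) the clique $\tp(u)$ is a proper descendant of $P$.

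For (i) we can assume that $d(v)\ge1$, and we take $P$ to be the parent of $\tp(v)$. It is not touched by $u$, as its depth is less than $d(u)$. So $\tp(u)$ and $\tp(v)$ are children of $P$ in the same component of $G-N[P]$. As their labels agree, they are equal.

For (ii), the first paragraph shows that $u$ touches every member of $\mathcal A-\tp(v)$. In each $R\in\mathcal A$ to which $u$ is not complete, choose a non-neighbour of $u$. We apply Lemma~\ref{ast} to these cliques, using the connected set $\{u\}$ for $R=\tp(v)$ and the set $\{u,v\}$ for all other $R$. It follows that there are at most $k$ of them.
\qed
\end{proof}

The neighbourhood of a single member of $\mathcal Q$ can be described by a bounded number of members.

\begin{lemma}\label{local}
For every $P\in\mathcal Q$ there is a family $\mathcal R(P)\subseteq\mathcal Q$ of at most $k^2+1$ cliques such that each $v\in N(P)$ is complete to a member of $\mathcal R(P)$ or touches no member of $\mathcal Q\setminus\mathcal R(P)$.
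\end{lemma}
\begin{proof}
Order the cliques $Q\in\mathcal Q-P$ by inclusion of the sets $N(P)\cap N(Q)$, arranging cliques with equal sets in an arbitrary linear order. If $Q_1,\ldots,Q_r$ form an antichain, then $B_i:=P\cup(N(P)\setminus N(Q_i))$ is connected, is disjoint from $N[Q_i]$, and contains a vertex touching $Q_j$ for each $j\ne i$. So $r\le k$ by Lemma~\ref{ast}, and $\mathcal Q-P$ can be partitioned into at most $k$ chains. Let $\mathcal R(P)$ consist of $P$ and the $k$ greatest members of each chain, where shorter chains are included entirely.

If $v\in N(P)$ touches a clique outside $\mathcal R(P)$, then it touches the $k$ greatest members of the chain of that clique, as well as $P$. It cannot have a non-neighbour in each of these $k+1$ cliques, by Lemma~\ref{ast} with $B_i=\{v\}$. Hence it is complete to one of them.
\qed
\end{proof}

We can now carry out the induction. With $\tau$ and $\eta$ as in Section~\ref{sec:few}, let
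\begin{align*}
\Phi(k,c,\sigma):={}&(k^2-k+1)\,2^{1-c}+(k^3-k^2+1)\,\tau^c+(k^2-k)(\eta+k^2\sigma^c)\\
&+(2k-1)(k-1)(k^2+1)(3\sigma)^c .
\end{align*}

\begin{theorem}\label{step}
Let $k\ge2$, $c>k+1$ and $0<\sigma<1/3$ be such that $\Phi(k,c,\sigma)\le1$. Then $\chi(G)\le\omega(G)^c$ for every graph $G$ with $\an(G)\le k$.
\end{theorem}
\begin{proof}
We use induction on $w:=\omega(G)$. The claim is trivial for $w\le1$, so let $w\ge2$ and assume \eqref{eq:ih}. Let $\mathcal Q$ be a family of pairwise anticomplete heavy cliques with as many members as possible. It is non-empty, as a maximum clique is heavy. The union of its members can be coloured with $w$ colours. We divide the remaining vertices into three sets.

\medskip\noindent
\emph{The set $V_0$ of vertices that touch no member of $\mathcal Q$.} By the choice of $\mathcal Q$ it contains no heavy clique, and so $\chi(V_0)\le(\tau w)^c$.

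\medskip\noindent
\emph{The set $V_1$ of vertices that touch some member but are complete to none.} Partition $V_1$ into $k(k-1)$ classes according to the pair $(d(v)\bmod k,\ \lambda(v))$. Let $u$ and $v$ be adjacent vertices of the same class. If $d(u)<d(v)$, then the family $\mathcal A$ of Lemma~\ref{edge}(ii) has at least $k+1$ members, and $u$ is complete to one of them, which is impossible in $V_1$. Hence $d(u)=d(v)$ by symmetry, and $\tp(u)=\tp(v)$ by Lemma~\ref{edge}(i).

It follows that each component $H$ of a class is contained in $N(P)$ for some $P\in\mathcal Q$. By Lemma~\ref{local}, $H$ is anticomplete to all members of $\mathcal Q\setminus\mathcal R(P)$. If $H$ contained $k^2+2$ pairwise anticomplete heavy cliques, then exchanging $\mathcal R(P)$ for these would enlarge $\mathcal Q$. So Lemma~\ref{few} applies to $G[H]$ with $p=k^2+1$, and
\[
\chi(V_1)\le k(k-1)\bigl(\Lambda+k^2(\sigma w)^c\bigr).
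\]

\noindent
\emph{The set $V_2$ of vertices that are complete to some member.} In either outcome of Lemma~\ref{local}, a vertex $v\in V_2$ is complete to a member of $\mathcal R(\tp(v))$. Fix a numbering of each family $\mathcal R(P)$ and let $\rho(v)\le k^2+1$ be the number of such a member. Partition $V_2$ into $(2k-1)(k-1)(k^2+1)$ classes according to the triple $(d(v)\bmod(2k-1),\ \lambda(v),\ \rho(v))$.

Let $L$ be a clique within one class, and choose $v\in L$ with $d(v)$ maximum. By Lemma~\ref{edge}(i), all $u\in L$ with $d(u)=d(v)$ have the same clique $\tp(u)$. They also have the same number $\rho(u)$, so they are complete to a common heavy clique, and there are fewer than $\sigma w$ of them. Every other $u\in L$ satisfies $d(u)\le d(v)-(2k-1)$. If there is such a vertex, consider the $2k$ cliques given by $\tp(v)$ and its $2k-1$ nearest proper ancestors. By Lemma~\ref{edge}(ii) each such $u$ is complete to at least $k$ of them, while each of them is complete to fewer than $\sigma w$ vertices of $L$. So there are fewer than $2\sigma w$ such vertices. Altogether $|L|<3\sigma w<w$, and \eqref{eq:ih} gives
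\[
\chi(V_2)\le(2k-1)(k-1)(k^2+1)(3\sigma w)^c .
\]

Adding the four bounds and using $w\le 2^{1-c}w^c$ for the terms that are linear in $w$, we obtain $\chi(G)\le\Phi(k,c,\sigma)\,w^c\le w^c$.
\qed
\end{proof}

It remains to choose the parameters. The following theorem answers Problem~\ref{prob}.

\begin{theorem}\label{main}
Let $G$ be a graph.
\begin{enumerate}
\item If $G$ is AT-free, then $\chi(G)\le\omega(G)^{10}$.
\item If $\an(G)\le k$ and $k\ge64$, then $\chi(G)\le\omega(G)^{k+1+1/k}$.
\end{enumerate}
In particular, $\chi(G)\le\omega(G)^{\max\{\an(G),64\}+2}$ for every graph $G$.
\end{theorem}
\begin{proof}
For (i) take $k=2$, $c=10$ and $\sigma=1/5$. Then $\eta=10/127$ and
\begin{align*}
\Phi&=\frac{3}{512}+5\Bigl(\frac45\Bigr)^{10}+2\Bigl(\frac{10}{127}+\frac{4}{5^{10}}\Bigr)+15\Bigl(\frac35\Bigr)^{10}\\
&<0.006+0.537+0.158+0.091<1 .
\end{align*}

For (ii) take $c=k+1+1/k$ and $\sigma=1/4$, so that $\tau=3\sigma=3/4$. The coefficients of the second and the fourth term of $\Phi$ add up to $2k^4-2k^3+2k^2-3k+2$, so these two terms contribute at most $2k^4(3/4)^{k+1}$. This expression is decreasing for $k\ge64$. As $(3/4)^5<1/4$, its value at $k=64$ is less than $2^{25}\cdot4^{-13}=1/2$. Furthermore, $2^{1/k}-1\ge1/(2k)$ and $\binom{k+3}{3}\le k^3$, which gives $\eta\le k^42^{3-k}$. Hence the first and the third term contribute at most
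\[
k^22^{-k}+k^62^{3-k}+k^44^{-k}\le k^62^{4-k}\le 2^{-24}.
\]
In both cases the claim follows from Theorem~\ref{step}.
\qed
\end{proof}

To see how good these exponents are, let $e_k$ be the infimum of all $c$ such that the graphs of asteroidal number at most $k$ satisfy $\chi=\mathcal O(\omega^c)$. Recall that the Ramsey number $r(s,t)$ is the least $n$ such that every graph on $n$ vertices has a clique of size $s$ or an independent set of size $t$.

\begin{theorem}\cite{Br}\label{ramsey}
For each $s\ge3$ there is a constant $\gamma_s>0$ such that $r(s,t)\ge\gamma_s\,t^{s-1}/(\log t)^{2s-4}$ for all $t\ge2$.
\end{theorem}

\begin{corollary}\label{exponent}
We have $2\le e_2\le10$, and $k\le e_k\le k+1+1/k$ for all $k\ge64$.
\end{corollary}
\begin{proof}
The upper bounds are those of Theorem~\ref{main}. For the lower bounds, take a graph on $n=r(k+1,w+1)-1$ vertices with no clique of size $k+1$ and no independent set of size $w+1$, and let $G$ be its complement. Independent sets of $G$ have size at most $k$, so $\an(G)\le k$ and $\chi(G)\ge n/k$. Moreover, $\omega(G)\le w$, and by Theorem~\ref{ramsey} we have $n\ge w^{k-o(1)}$ as $w\to\infty$.
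\qed
\end{proof}

\begin{corollary}\label{eh}
Every AT-free graph on $n$ vertices has a clique or an independent set of size at least $n^{1/11}$. For graphs of asteroidal number at most $k$ the same holds with the exponent $1/(\max\{k,64\}+3)$.
\end{corollary}
\begin{proof}
Let $\alpha$ be the largest size of an independent set. If $\chi\le\omega^c$, then $n\le\alpha\chi\le\max\{\alpha,\omega\}^{c+1}$.
\qed
\end{proof}

\section{Conclusion}

We have shown that AT-free graphs, and more generally all graphs of bounded asteroidal number, are polynomially $\chi$-bounded. The rule of the smallest convex hull, introduced in~\cite{Be} to construct vertex orders, remains useful when the anti-exchange property fails, because the vertices it cannot tell apart have the same neighbours among those already chosen.

The exact exponents remain open. For large $k$, almost all of the gap in Corollary~\ref{exponent} arises in one place: Theorem~\ref{width} contributes the exponent $k$ of the Ramsey number, and the overlap of the intervals in Lemma~\ref{chain} adds one more. For AT-free graphs we have not tried to optimise the exponent $10$. We know of no examples that are worse than those coming from Ramsey graphs, and it would be interesting to decide whether $e_k=k$ for all $k\ge2$, and in particular whether $\mathcal O(\omega^2)$ colours suffice for every AT-free graph.

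Finally, our proof makes use of maximum cliques, which are NP-hard to find in AT-free graphs~\cite{BKKM}. We leave open whether a colouring with $\omega^{\mathcal O(1)}$ colours can be computed in polynomial time.

\begin{thebibliography}{99}

\bibitem{Be} J.~Beisegel. Characterising AT-free graphs with BFS. In \emph{WG 2018}, LNCS 11159, pages 15--26. Springer, 2018.

\bibitem{BT} R.~Bourneuf and S.~Thomass\'e. Bounded twin-width graphs are polynomially $\chi$-bounded. \emph{Advances in Combinatorics}, 2025.

\bibitem{Br} D.~Brada\v{c}. Off-diagonal Ramsey numbers. arXiv:2605.28793, 2026.

\bibitem{BDW} M.~Bria\'nski, J.~Davies and B.~Walczak. Separating polynomial $\chi$-boundedness from $\chi$-boundedness. \emph{Combinatorica}, 44:1--8, 2024.

\bibitem{BKKM} H.~Broersma, T.~Kloks, D.~Kratsch and H.~M\"uller. Independent sets in asteroidal triple-free graphs. \emph{SIAM J. Discrete Math.}, 12:276--287, 1999.

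\bibitem{CPST} M.~Chudnovsky, I.~Penev, A.~Scott and N.~Trotignon. Substitution and $\chi$-boundedness. \emph{J. Combin. Theory Ser. B}, 103:567--586, 2013.

\bibitem{COS} D.~G. Corneil, S.~Olariu and L.~Stewart. Asteroidal triple-free graphs. \emph{SIAM J. Discrete Math.}, 10:399--430, 1997.

\bibitem{CS} D.~G. Corneil and J.~Stacho. Vertex ordering characterizations of graphs of bounded asteroidal number. \emph{J. Graph Theory}, 78:61--79, 2015.

\bibitem{Di} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.}, 51:161--166, 1950.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.}, 25:37--52, 1989.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{Gy} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

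\bibitem{HZZ} S.~Huang, Y.~Zhou and Y.~Zhou. The Erd\H{o}s--Hajnal property for paths. arXiv:2611.01963, 2026.

\bibitem{KP} H.~A. Kierstead and S.~G. Penrice. Radius two trees specify $\chi$-bounded classes. \emph{J. Graph Theory}, 18:119--129, 1994.

\bibitem{Kim} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KKM} T.~Kloks, D.~Kratsch and H.~M\"uller. Asteroidal sets in graphs. In \emph{WG 1997}, LNCS 1335, pages 229--241. Springer, 1997.

\bibitem{KM} D.~Kratsch and H.~M\"uller. Colouring AT-free graphs. In \emph{ESA 2012}, LNCS 7501, pages 707--718. Springer, 2012.

\bibitem{LB} C.~G. Lekkerkerker and J.~C. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.}, 51:45--64, 1962.

\bibitem{LSWY} X.~Liu, J.~Schroeder, Z.~Wang and X.~Yu. Polynomial $\chi$-binding functions for $t$-broom-free graphs. arXiv:2106.08871, 2021.

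\bibitem{NgEH} T.~H. Nguyen. Erd\H{o}s--Hajnal for excluding paths. arXiv:2610.24887, 2026.

\bibitem{NgP5} T.~H. Nguyen. Polynomial $\chi$-boundedness for excluding $P_5$. arXiv:2512.24907.

\bibitem{PS} M.~Pilipczuk and M.~Soko{\l}owski. Graphs of bounded twin-width are quasi-polynomially $\chi$-bounded. \emph{J. Combin. Theory Ser. B}, 161:382--406, 2023.

\bibitem{SSS} A.~Scott, P.~Seymour and S.~Spirkl. Polynomial bounds for chromatic number. III. Excluding a double star. \emph{J. Graph Theory}, 101:323--340, 2022.

\bibitem{Wa} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. \emph{J. Combin. Theory Ser. B}, 29:345--346, 1980.

\end{thebibliography}

\end{document}
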